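\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{coro}{Corollary}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Diffuse Information without Purification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a single common prior, with a smooth and strictly positive density, under which a nondegenerate finite game has a pure strategy equilibrium only if it already has a pure Nash equilibrium. We then use this prior to determine, for almost every finite Bayesian game, exactly which players need coarser inter-player information for a pure strategy equilibrium to be guaranteed.
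\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

For a finite game $\Gamma$ and a common prior $\lambda$ on a product of type spaces, let $\Gamma(\lambda)$ be the Bayesian game in which each player observes his own type and then plays $\Gamma$. If the types are atomless and independent, each type serves as a private lottery, and $\Gamma(\lambda)$ has a pure strategy equilibrium whatever $\Gamma$ is. \citet{RR1982} found that correlation can destroy this conclusion: matching pennies has no pure strategy equilibrium when the pair of types is uniform on a triangle. Later work restored existence by restricting the correlation.\footnote{See \citet{MW1985}, \citet{KRS2006} and \citet{BD2015}. The use of private events as lotteries goes back to \citet{Aumann1974}. All priors in this paper are absolutely continuous with respect to the product of their marginals. Without that assumption even behavioral equilibria may fail to exist; see \citet{Simon2003} and \citet{Hellman2014}.}

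\citet{HS2013} introduced one such restriction, coarser inter-player information. They showed that it is sufficient for existence, and that it is necessary in the sense that, when it fails, \emph{some} game has no pure strategy equilibrium. That game is again a zero-sum variant of matching pennies. The later necessity results known to us also quantify over games.\footnote{See \citet{HS2019} and \citet{HSSZ2021}. Payoff conditions that give pure strategy equilibria without restricting correlation include strategic complementarities \citep{Vives1990} and potentials \citep{EH2023}.} They do not tell an analyst who is given a game whether any restriction on correlation is needed for \emph{that} game. We answer this question for every nondegenerate finite game, and for almost every finite Bayesian game.

Our first result is that atomless information, by itself, guarantees purification in no nondegenerate game that needs it. For each number of players there is one prior $\lambda^*$ such that, for every nondegenerate game $\Gamma$, the game $\Gamma(\lambda^*)$ has a pure strategy equilibrium if and only if $\Gamma$ has a pure Nash equilibrium. The prior has a smooth and strictly positive density. Its types are independent conditional on a countably valued state, whereas a finitely valued state would give pure strategy equilibria in all finite games.

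The second result allows interdependent payoffs and is a game-by-game converse to the existence theorem of He and Sun. Start from a Bayesian game with finitely many types and generic payoffs, and add atomless signals. Coarser inter-player information for a set $J$ of players guarantees a pure strategy equilibrium if and only if the original game has an equilibrium in which only members of $J$ randomize.

The zero-sum argument behind the known examples does not extend to general games, where a pure strategy equilibrium may exploit the correlation and need not resemble any Nash equilibrium. Our proof has three parts. First, rare types with prescribed beliefs force the actions used in a pure strategy equilibrium to form a set closed under best replies. Second, when there is no pure Nash equilibrium, every such set contains a loop of indifferences with negative feedback. Third, we copy this loop at every scale of a binary tree, which forces a set of types of positive measure to randomize.\footnote{Rare types with prescribed beliefs are in the spirit of \citet{Rubinstein1989} and \citet{WY2007}. Sets closed under best replies are due to \citet{BW1991}, and we also use a variant of the prep sets of \citet{Voorneveld2004}. Negative cycles are a known obstruction to fixed points in discrete networks; see \citet{Richard2010} and, for binary network games, \citet{Neary2026}. Our second step uses the balance criterion of \citet{Harary1953} and pair-dependent weights like those of \citet{MU2004}.}

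Section~\ref{sec-basics} fixes terminology, and Section~\ref{sec-results} states the result on $\lambda^*$. Section~\ref{sec-bayes} treats payoff uncertainty and inter-player information. Section~\ref{sec-proof} contains the proofs.

\section{Basic Definitions}\label{sec-basics}

A finite game $\Gamma$ has players $I=\{1,\ldots,n\}$ with $n\ge2$, finite action sets $X_i$, and payoffs $u_i\colon X\to\bR$, where $X=\prod_iX_i$. We write $\cM(E)$ for the probability measures on a finite set $E$, and identify an action $x$ with the point mass $\delta_x$. A belief of player $i$ is an element $\beta$ of $\cM(X_{-i})$, so it may be correlated. We extend $u_i(x_i,\cdot)$ linearly to all signed measures $\beta$ on $X_{-i}$, and let $\BR_i(\beta)$ be the set of actions that maximize $u_i(\cdot,\beta)$. Measures on finite sets carry the $\ell_1$ norm.

\begin{defn}
The game $\Gamma$ is \textbf{nondegenerate} if $|\BR_i(\beta)|\le|\supp\beta|$ for every player $i$ and every belief $\beta$.
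\end{defn}

For two players this is the usual notion; see \citet{vS2002}. It holds for Lebesgue almost all payoffs (Lemma~\ref{lem-generic}). It also holds for matching pennies, rock-paper-scissors, and the cyclic games used by \citet{HS2013}.

An information structure consists of countably generated measurable spaces $(T_i,\cT_i)$ and a probability measure $\lambda$ on their product $T$. We call it \textbf{diffuse} if each marginal $\lambda_i$ is atomless and $\lambda$ has a density with respect to $\bigotimes_i\lambda_i$.

A strategy of player $i$ in $\Gamma(\lambda)$ is a measurable map $f_i\colon T_i\to\cM(X_i)$. It is pure if $f_i(t_i)$ is a point mass for $\lambda_i$-almost all $t_i$. Otherwise player $i$ \textbf{randomizes}. A profile $f$ is an equilibrium if no player can raise his ex ante expected payoff by changing his strategy. A pure strategy equilibrium is an equilibrium in which nobody randomizes.

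\section{The Main Results}\label{sec-results}

The prior in the following theorem depends only on the number of players. It does not depend on the action sets or the payoffs.

\begin{thm}\label{thm-universal}
For every $n\ge2$ there is a probability measure $\lambda^*$ on $\bR^n$, with a strictly positive $C^\infty$ Lebesgue density, that has the following property. If $\Gamma$ is a nondegenerate $n$-player finite game with no pure Nash equilibrium, then at least two players randomize in every equilibrium of $\Gamma(\lambda^*)$. Moreover, $\lambda^*$ is a countable mixture of product measures with smooth densities.
\end{thm}

The prior $\lambda^*$ is diffuse, since its marginals are equivalent to Lebesgue measure. A pure Nash equilibrium, played by all types, is an equilibrium under any prior. Hence we obtain the following characterization.

\begin{coro}\label{coro-pure}
For a nondegenerate finite game $\Gamma$, the following are equivalent.
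\begin{enumerate}
\item $\Gamma(\lambda)$ has a pure strategy equilibrium for every diffuse $\lambda$.
\item $\Gamma(\lambda^*)$ has a pure strategy equilibrium.
\item $\Gamma$ has a pure Nash equilibrium.
\end{enumerate}
\end{coro}

\begin{rmk}
If $\lambda$ is a finite mixture of products of atomless measures, then every finite game has a pure strategy equilibrium under $\lambda$, by the purification theorem of \citet{MW1985}. Passing from finite to countable mixtures can therefore undo that conclusion for all nondegenerate games without a pure Nash equilibrium at once.
\end{rmk}

\begin{rmk}
The proof uses only the beliefs of types in $(0,\infty)$. It applies unchanged to $(1-\epsilon)\lambda_0+\epsilon\lambda^*$, for any $\epsilon\in(0,1)$ and any $\lambda_0$ with a density supported in $(-\infty,0]^n$. By translation, priors under which Corollary~\ref{coro-pure} holds are dense, in total variation, among the priors on $\bR^n$ with a density.
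\end{rmk}

\begin{rmk}
The theorem concerns exact equilibria. The types that we force to randomize may have small probability, in agreement with the approximate purification theorem of \citet{AKRRW1983}. We do not know whether the equivalence of (1) and (3) in Corollary~\ref{coro-pure} extends to all degenerate games.
\end{rmk}

\section{Bayesian Games with Payoff Uncertainty}\label{sec-bayes}

We now let payoffs depend on the whole type profile, and give some of the players the informational advantage studied by He and Sun.

\subsection{Model}

A \textbf{base game} is a Bayesian game with finite action sets $X_i$, finite type sets $S_i$, a prior $\pi$ with full support on $S=\prod_iS_i$, and payoffs $u_i\colon X\times S\to\bR$. A finite game is the case in which $S$ is a singleton.

A \textbf{diffuse extension} of the base game consists of a diffuse information structure $(T,\lambda)$ and measurable maps $s_i\colon T_i\to S_i$ such that
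\begin{itemize}
\item the profile $s(t)=(s_i(t_i))_{i\in I}$ has distribution $\pi$;
\item for each $i$, the conditional distribution of $s_{-i}(t_{-i})$ given $t_i$ is $\pi(\cdot\mid s_i(t_i))$.
\end{itemize}
Player $i$'s payoff is $u_i(x,s(t))$. Thus each player receives an additional signal, which may be correlated with the other players' signals but tells him nothing new about $s$.

The next notions are taken from \citet{HS2013}. Let $q$ be the density of $\lambda$ with respect to $\bigotimes_i\lambda_i$, and put $w_j(x,t)=u_j(x,s(t))q(t)$. Let $\cG_i\subseteq\cT_i$ be generated by the functions $w_j(x,\cdot,t_{-i})$ with $j\ne i$, $x\in X$ and $t_{-i}\in T_{-i}$. A $\cG_i$-atom is a set $D\in\cT_i$ of positive measure such that every measurable subset of $D$ agrees, up to a null set, with $D\cap G$ for some $G\in\cG_i$. Player $i$ has \textbf{coarser inter-player information} if there is no $\cG_i$-atom.

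\subsection{Existence of pure strategy equilibria}

\begin{thm}\label{thm-converse}
Fix $I$, $X$, $S$ and $\pi$. For all payoffs $u$ outside a Lebesgue null set, and for every $J\subseteq I$, the following are equivalent.
\begin{enumerate}
\item Every diffuse extension in which the players in $J$ have coarser inter-player information has a pure strategy equilibrium.
\item The base game has an equilibrium in which no player outside $J$ randomizes.
\end{enumerate}
When (2) fails, (1) fails for an information structure that depends only on $S$, $\pi$ and $J$.
\end{thm}

The implication from (2) to (1) holds for all payoffs and follows from the purification argument of He and Sun. The converse is the new part. For $J=I$, condition (2) always holds. For $J=\emptyset$, the theorem says that atomless signals guarantee a pure strategy equilibrium only when the base game has one without them.

\begin{rmk}
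For $J=\emptyset$, the proof needs only that the agent form of the base game be nondegenerate.
\end{rmk}

\section{Appendix}\label{sec-proof}

\subsection{Proofs in Section~\ref{sec-results}}

Throughout this subsection $\Gamma$ is a nondegenerate finite game.

\subsubsection{Best replies and negative loops}

\begin{lem}\label{lem-ties}
Let $\beta$ be a belief of player $i$ and let $\emptyset\ne A\subseteq\BR_i(\beta)$. There are beliefs $\beta'$ arbitrarily close to $\beta$, with the same support, such that $\BR_i(\beta')=A$.
\end{lem}

\begin{proof}
Put $Q=\supp\beta$ and $A_0=\BR_i(\beta)$, and fix $x_0\in A_0$. Consider the linear map
$$d\mapsto\big(u_i(x,d)-u_i(x_0,d)\big)_{x\in A_0\setminus\{x_0\}}$$
on the signed measures on $Q$ of total mass zero. If it is onto, a small perturbation $\beta+d$ breaks the ties in any prescribed way, and we are done.

Otherwise its kernel $K$ has dimension at least $|Q|-|A_0|+1$. The points $\beta'\in\beta+K$ that satisfy $\beta'\ge0$ on $Q$ and $u_i(x_0,\beta')\ge u_i(x,\beta')$ for all $x\notin A_0$ form a nonempty polytope. At a vertex, at least $\dim K$ of these inequalities are tight. Each tight inequality removes a point from the support or adds a best reply. So the vertex has more best replies than support points, contrary to nondegeneracy.
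\end{proof}

A nonempty product set $Y=\prod_iY_i\subseteq X$ is \textbf{curb} if $\BR_i(\beta)\subseteq Y_i$ for all $i$ and all $\beta\in\cM(Y_{-i})$. By Lemma~\ref{lem-ties}, it suffices to check this for beliefs with a unique best reply. A Nash equilibrium of the restriction of $\Gamma$ to a curb set is a Nash equilibrium of $\Gamma$.

Fix a minimal curb set $Y$ with more than one element. By minimality, every action in $Y_i$ is a best reply to some belief on $Y_{-i}$. By Lemma~\ref{lem-ties}, it is the unique best reply to some such belief.

A \textbf{switch} of player $i$ is an ordered pair $p=(x,x')$ of distinct actions that are both best replies to one belief on $Y_{-i}$. For a function $g$ of the action profile, write $\Delta_pg=g(x',\cdot)-g(x,\cdot)$. For every switch $p$ of player $i$, the function $\Delta_pu_i$ takes both signs on $\cM(Y_{-i})$.

\begin{lem}\label{lem-path}
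Let $\beta,\beta'\in\cM(Y_{-i})$ and $x\in\BR_i(\beta)$. There is a path of switches, possibly empty, from $x$ to an element of $\BR_i(\beta')$, such that each switch $p$ on it satisfies
$$\Delta_pu_i(\beta')>0\quad\text{and}\quad\Delta_pu_i(\beta')>\Delta_pu_i(\beta).$$
In particular, any two actions in $Y_i$ are joined by a path of switches.
\end{lem}

\begin{proof}
Move the belief along the segment from $\beta$ to $\beta'$. Suppose that the current action $x$ is not a best reply at $\beta'$. Take the last point at which it is a best reply, and let $x'$ be a best reply just after that point. Then $p=(x,x')$ is a switch. The affine function $\Delta_pu_i$ vanishes at that point and is positive after it, which gives both inequalities. Continue from $x'$. The process stops because the payoff against $\beta'$ rises at each step.
\end{proof}

Choose one orientation of each switch, and take the chosen switches as the vertices of a directed multigraph. Let $p$ and $p'$ be vertices belonging to distinct players $i$ and $j$, and let $z\in Y_{-\{i,j\}}$. For $e=(p',p,z)$, put
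$$a(e)=\Delta_p\Delta_{p'}u_i(z),\qquad b(e)=\Delta_p\Delta_{p'}u_j(z).$$
We call $e$ an arc from $p'$ to $p$ if $a(e)\ne0$. Thus $a(e)$ measures the effect of $p'$ on the incentive to make the switch $p$, and $b(e)$ measures the effect in the opposite direction. If $e$ is an arc and $b(e)\neq0$, then $(p,p',z)$ is also an arc. We call it the reverse of $e$; it has $a$ and $b$ interchanged.

The \textbf{sign} of a closed walk $e_1,\ldots,e_L$ is the sign of $\prod_ka(e_k)$. Its \textbf{gain} is $\prod_k|a(e_k)|/|b(e_k)|\in(0,\infty]$. Neither depends on the chosen orientations. Indices along a closed walk are taken modulo $L$.

\begin{defn}
A closed walk is a \textbf{negative loop} if its sign is negative and either its gain exceeds one or it consists of an arc followed by its reverse.
\end{defn}

\begin{lem}\label{lem-weights}
\begin{enumerate}
\item If a strongly connected component contains a closed walk of negative sign and a closed walk of gain greater than one, then it contains a negative loop through all of its vertices.
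\item For a negative loop $e_1,\ldots,e_L$ there are positive rationals $v_1,\ldots,v_L$ such that the linear map on $\bR^L$ given by
\begin{equation}\label{eq-Lambda}
(\Lambda d)_k=v_ka(e_k)d_{k-1}+v_{k+1}b(e_{k+1})d_{k+1}
\end{equation}
can be written as $(\Lambda d)_k=\alpha_kd_{k-1}+\alpha_k'd_{k+1}$, with $|\alpha_k|>|\alpha_k'|$ for all $k$ and $\prod_k\alpha_k<0$. These inequalities persist, with a uniform margin, when the numbers $a(e_k)$ and $b(e_k)$ are slightly perturbed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a closed walk through all the vertices. If its sign is positive, insert the negative walk. Then insert the walk of gain greater than one a large even number of times.

(2) Suppose that the gain exceeds one. Choose $b_k'>|b(e_k)|$ with $\prod_kb_k'=\prod_k|a(e_k)|$. The recursion $v_{k+1}=v_k|a(e_k)|/b'_{k+1}$ then has a positive periodic solution, which satisfies $v_k|a(e_k)|>v_{k+1}|b(e_{k+1})|$. These inequalities are strict, so the $v_k$ can be made rational.

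For an arc followed by its reverse, we have $L=2$ and $d_{k-1}=d_{k+1}$. Take $v_1=v_2=1$, $\alpha_k=a(e_k)+b(e_{k+1})=2a(e_k)$ and $\alpha'_k=0$.
\end{proof}

\begin{lem}\label{lem-loop}
Every minimal curb set with more than one element has a negative loop.
\end{lem}

\begin{proof}
There is at least one switch, by Lemma~\ref{lem-path}. For each switch $p$ of player $i$, the function $\Delta_pu_i$ is not constant on $Y_{-i}$. Since each $Y_j$ is connected by switches, $p$ has an incoming arc.

Let $\cC$ be a strongly connected component that no arc enters from outside. It has at least two vertices, so each of its vertices has an outgoing arc in $\cC$. Call a switch \emph{neutral} if neither of its orientations is in $\cC$. By the choice of $\cC$,
\begin{equation}\label{eq-neutral}
\Delta_p\Delta_{p'}u_i=0\ \text{ on } Y_{-\{i,j\}}
\end{equation}
whenever $p\in\cC$ belongs to $i$ and $p'$ is a neutral switch of $j\ne i$. Suppose that there is no negative loop. We derive a contradiction in each of two cases.

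\medskip
\emph{Case 1: every closed walk in $\cC$ has positive sign.}
Fix a root in $\cC$. All walks from the root to a given vertex have the same sign. Reverse the orientation of the vertices for which this sign is negative. Then $a(e)>0$ for every arc in $\cC$. Call the resulting vertices of $\cC$ \emph{upward}, and their reversals \emph{downward}.

For $x,x'\in Y_j$, write $x\preceq x'$ if $x'$ can be reached from $x$ by upward and neutral switches. Order profiles coordinatewise. By \eqref{eq-neutral}, for every upward switch $p$ of player $i$, the function $\Delta_pu_i$ is nondecreasing on $Y_{-i}$. Define the height of $x\in Y_j$ by
$$H_j(x)=\sum_{i\ne j}\ \sum_{p\text{ upward for }i}\ \sum_{z\in Y_{-\{i,j\}}}\Delta_pu_i(x,z).$$
It is constant along neutral switches. It increases strictly along upward switches, because each of them has an outgoing arc in $\cC$.

The path in Lemma~\ref{lem-path} gives the following comparison for $\beta,\beta'\in\cM(Y_{-i})$.
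\begin{itemize}
\item[$(*)$] If $\Delta_pu_i(\beta')\ge\Delta_pu_i(\beta)$ for all upward $p$ of player $i$, then for each $x\in\BR_i(\beta)$ there is $x'\in\BR_i(\beta')$ with $x\preceq x'$.
\end{itemize}
Indeed, that path cannot contain a downward switch.

For $y\in Y$, let $B(y)$ be the profile of best replies to $y$, which are unique by nondegeneracy. By $(*)$, the map $B$ is nondecreasing. We claim that if $y\preceq B(y)$, then $y$ is a least element of $Y$. Put $Z_i=\{x\in Y_i\colon y_i\preceq x\}$. If $x$ is the unique best reply to a belief on $Z_{-i}$, then $(*)$ gives $B_i(y)\preceq x$, so $x\in Z_i$. Hence $Z$ is curb, and $Z=Y$ by minimality. This proves the claim. Symmetrically, if $B(y)\preceq y$, then $y$ is a greatest element of $Y$.

Let $\mu$ be a mixed Nash equilibrium supported in $Y$, and choose $y_i\in\BR_i(\mu_{-i})$ of maximal height. Every other $x\in\BR_i(\mu_{-i})$ forms a switch $(x,y_i)$, which cannot be downward. So every profile in the support of $\mu$ is below $y$. Applying $(*)$ to $\mu_{-i}$ and $y_{-i}$ gives $y\preceq B(y)$, and hence $B(y)\preceq B(B(y))$. Thus both $y$ and $B(y)$ are least elements. In particular $B(y)\preceq y$, so $y$ is also a greatest element. All heights are then constant, which is impossible since an upward switch exists.

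\medskip
\emph{Case 2: some closed walk in $\cC$ has negative sign.}
By Lemma~\ref{lem-weights}(1), no closed walk in $\cC$ has gain greater than one. Every arc $e$ in $\cC$ lies on a closed walk, so $b(e)\ne0$. Moreover $a(e)b(e)>0$, since otherwise $e$ and its reverse would form a negative loop. Reversing a closed walk inverts its gain, so all gains in $\cC$ equal one.

Hence there are numbers $c_p>0$, $p\in\cC$, with $c_pa(e)=c_{p'}b(e)$ for every arc $e=(p',p,z)$ in $\cC$. Give both orientations of a switch the same weight, and put $c_p=0$ for neutral switches. Together with \eqref{eq-neutral}, this yields
\begin{equation}\label{eq-sym}
c_p\,\Delta_p\Delta_{p'}u_i=c_{p'}\,\Delta_p\Delta_{p'}u_j\ \text{ on }Y_{-\{i,j\}}
\end{equation}
for all switches $p$ of $i$ and $p'$ of $j\ne i$.

Let $p_1,\ldots,p_l$ be a closed path of switches in $Y_i$, and put $\phi=\sum_kc_{p_k}\Delta_{p_k}u_i$. We show that $\phi=0$ on $Y_{-i}$. For any switch $p'$ of $j\ne i$, equation \eqref{eq-sym} gives
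$$\Delta_{p'}\phi=c_{p'}\sum_k\Delta_{p_k}\Delta_{p'}u_j=0,$$
because the sum telescopes. So $\phi$ is constant on $Y_{-i}$. If the path is a triangle whose three actions are best replies to one belief $\beta$ on $Y_{-i}$, then $\phi(\beta)=0$, and hence $\phi=0$.

The sets $\{\beta\in\cM(Y_{-i})\colon x\in\BR_i(\beta)\}$, $x\in Y_i$, form a finite cover of a simplex by polytopes. By the nerve theorem, the nerve of such a cover is homotopy equivalent to the simplex; see \citet{Bjorner1995}. The edges of the nerve are the switches, and its two-dimensional faces are the triangles just considered. Every closed path is therefore a sum of boundaries of such triangles, and $\phi=0$ in general.

It follows that there are functions $g_i\colon Y\to\bR$ with $\Delta_pg_i=c_p\Delta_pu_i$ for all switches $p$ of $i$. By \eqref{eq-sym}, $\Delta_p\Delta_{p'}g_i=\Delta_p\Delta_{p'}g_j$ for all switches. By telescoping, the same holds for all pairs of actions. This is the four-cycle condition for $(g_i)_{i\in I}$ to be an exact potential game \citep[Theorem~2.8]{MS1996}. So there is $\Phi\colon Y\to\bR$ with
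$$\Delta_p\Phi=c_p\Delta_pu_i\quad\text{for every switch $p$ of every player $i$.}$$

Let $y$ maximize $\Phi$, and let $Z_i$ be the set of actions reachable from $y_i$ by neutral switches. Then $\Phi$ equals its maximum on all of $Z$. Let $x$ be the unique best reply to some $\beta'\in\cM(Z_{-i})$. Lemma~\ref{lem-path} gives a path of switches $p$ from $y_i$ to $x$ with $\Delta_pu_i(\beta')>0$. Along it, $\Phi(\cdot,\beta')$ never decreases, and it increases strictly at each switch that is not neutral. Since it starts at the maximum of $\Phi$, all the switches are neutral, and $x\in Z_i$.

Thus $Z$ is curb, so $Z=Y$ and $\Phi$ is constant. Then $\Delta_pu_i=0$ on $Y_{-i}$ for each $p\in\cC$ belonging to $i$, which is a contradiction.
\end{proof}

\subsubsection{Negative feedback on a binary tree}

Give $\Omega=\{0,1\}^{\bN}$ the fair coin measure. A binary word $\nu$ of length $|\nu|$ determines the cylinder $\Omega_\nu$, and $\omega|r$ is the word formed by the first $r$ digits of $\omega$. For an integrable function $h$, let $\bar h(\nu)$ be its mean on $\Omega_\nu$.

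\begin{lem}\label{lem-tree}
Let $L\ge2$, $\kappa\in(0,1]$ and $(\Lambda d)_k=\alpha_kd_{k-1}+\alpha_k'd_{k+1}$, where $\alpha_k=\pm1$, $\prod_k\alpha_k=-1$ and $|\alpha'_k|\le1-\kappa$. Let $\epsilon_r>0$ and $\eta_r\ge0$ for $r\ge0$, with $\sum_r\eta_r\le\kappa^2/4$. Suppose that the measurable maps $h\colon\Omega\to[-1,1]^L$ and $F\colon\Omega\to\bR^L$ satisfy the following conditions.
\begin{enumerate}
\item For each $k$, $h_k=\sgn F_k$ almost everywhere on $\{F_k\ne0\}$.
\item There are vectors $\gamma(\nu)\in\bR^L$, with $\gamma(\emptyset)=0$ and $\gamma(\nu0)=\gamma(\nu1)$, such that for every word $\nu$, of length $r$,
$$\|F-\gamma(\nu)-\epsilon_r\Lambda\bar h(\nu)\|_\infty\le\epsilon_r\eta_r\quad\text{on }\Omega_\nu.$$
\end{enumerate}
Then $\|h\|_\infty\le\kappa/4$ almost everywhere.
\end{lem}

\begin{proof}
We begin with a finite-dimensional claim. Let $0\le\eta\le\kappa^2/4$, and suppose that $d\in[-1,1]^L$ satisfies, for every $k$,
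\begin{equation}\label{eq-sat}
|(\Lambda d)_k|>\eta\quad\Longrightarrow\quad d_k\sgn(\Lambda d)_k\ge1-\kappa/4.
\end{equation}
Then $\|d\|_\infty\le\eta/\kappa$.

Suppose not, and choose $k$ with $|d_{k-1}|=\|d\|_\infty$. Then $|(\Lambda d)_k|\ge\kappa\|d\|_\infty>\eta$, so $|d_k|\ge1-\kappa/4$. Whenever $|d_l|\ge1-\kappa/4$, the number $(\Lambda d)_{l+1}$ has the sign of $\alpha_{l+1}d_l$ and modulus at least $3\kappa/4>\eta$. By \eqref{eq-sat}, $d_{l+1}$ has that sign and modulus at least $1-\kappa/4$. Going once around the cycle gives $\sgn d_k=-\sgn d_k$. This proves the claim.

We now show by induction on $r=|\nu|$ that
\begin{equation}\label{eq-ind}
\|\bar h(\nu)\|_\infty\le(\eta_0+\cdots+\eta_r)/\kappa\le\kappa/4.
\end{equation}
If $|(\Lambda\bar h(\emptyset))_k|>\eta_0$, then $F_k$ has the sign of $(\Lambda\bar h(\emptyset))_k$ everywhere, and $\bar h_k(\emptyset)$ equals that sign. So the claim gives \eqref{eq-ind} for $r=0$.

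Assume \eqref{eq-ind} for $\nu$, and write $\bar h(\nu0)=\bar h(\nu)+d$ and $\bar h(\nu1)=\bar h(\nu)-d$. Suppose that $(\Lambda d)_k>\eta_{r+1}$, and put $c=\gamma_k(\nu0)+\epsilon_{r+1}(\Lambda\bar h(\nu))_k$. Then $F_k>c$ on $\Omega_{\nu0}$ and $F_k<c$ on $\Omega_{\nu1}$. If $c\ge0$, then $\bar h_k(\nu0)=1$. If $c\le0$, then $\bar h_k(\nu1)=-1$. In either case
$$d_k\ge1-|\bar h_k(\nu)|\ge1-\kappa/4.$$
The case $(\Lambda d)_k<-\eta_{r+1}$ is symmetric. The claim gives $\|d\|_\infty\le\eta_{r+1}/\kappa$, which proves \eqref{eq-ind} for $\nu0$ and $\nu1$.

Finally, $\bar h(\omega|r)\to h(\omega)$ almost everywhere by martingale convergence.
\end{proof}

\subsubsection{Construction of the prior}

Nothing in this construction depends on a game. Fix a Cantor set $C\subseteq[1/3,2/3]$ of Lebesgue measure $|C|>0$, whose $2^r$ pieces at stage $r$ all have the same measure. A \textbf{block} is a translate $B=l+C$ with $l$ a positive integer. Its \textbf{cells} are the translates $B_\nu$ of the pieces, indexed by binary words. With normalized Lebesgue measure, $B$ is a copy of $\Omega$.

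For each cell $E$ of $B=l+C$ and each rational $\tau\in(0,1)$, fix a smooth function $\varphi_{E,\tau}\ge0$, supported in $(l,l+1)$, such that
$$\varphi_{E,\tau}=1/|E|\ \text{ on }E,\qquad\varphi_{E,\tau}=0\ \text{ on }B\setminus E,\qquad\int\varphi_{E,\tau}\le1+\tau.$$
It exists because $E$ and $B\setminus E$ are disjoint compact sets.

Blocks will be created in stages, each with a new integer $l$. Every block belongs to one player and is either \emph{visible} or \emph{hidden}. A \textbf{probe} for a set $N$ of players is a function on $\bR^N$ that is a finite rational convex combination of products $\prod_{j\in N}\varphi_{E_j,\tau}(t_j)$, where $E_j$ is a cell of a visible block of player $j$. The probe for $N=\emptyset$ is the constant $1$.

At stage $0$, give each player one visible block. At stage $m\ge1$, add a function $D_m$ on $\bR^n$, called a module, of one of the following two kinds. Its probes may use only blocks from earlier stages.

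\medskip
\emph{Observer modules.} The data are a player $i$, a probe $\psi$ for $I\setminus\{i\}$, and a rational tolerance $\tau\in(0,1)$. Create a visible block $B$ for player $i$, and put
$$D_m(t)=\varphi_{B,\tau}(t_i)\,\psi(t_{-i}).$$

\emph{Loop modules.} The data are
\begin{itemize}
\item a cyclic sequence of players $i_1,\ldots,i_L$ with $L\ge2$ and $i_{k-1}\ne i_k$;
\item positive rationals $v_1,\ldots,v_L$ and a rational tolerance $\tau\in(0,1)$;
\item for each $k$, a probe $\psi_k$ for $I\setminus\{i_k\}$ and a probe $\chi_k$ for $I\setminus\{i_{k-1},i_k\}$.
\end{itemize}
Create a hidden block $B^k$ for player $i_k$, for each $k$. Put $\tau_r=\tau2^{-r}$ and
$$K_k(t',t'')=\sum_{r\ge0}\epsilon_r2^{-r}\sum_{|\nu|=r}\varphi_{B^{k-1}_\nu,\tau_r}(t')\,\varphi_{B^k_\nu,\tau_r}(t'').$$
Here $\epsilon_0=1$. For $r\ge1$, choose $\epsilon_r\in(0,\tau_r\epsilon_{r-1}]$ so small that the $r$-th term of each $K_k$ has $C^r$ norm at most $2^{-r}$. Then $K_k$ is smooth, and
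\begin{equation}\label{eq-tail}
\sum_{r'>r}\epsilon_{r'}\le\tau_r\epsilon_r\quad\text{for all }r\ge0.
\end{equation}
Put
$$D_m(t)=\sum_{k=1}^L\Big(\varphi_{B^k,\tau}(t_{i_k})\,\psi_k(t_{-i_k})+v_kK_k(t_{i_{k-1}},t_{i_k})\,\chi_k(t_{-\{i_{k-1},i_k\}})\Big).$$

At each stage only countably many choices of data are available. By dovetailing, we arrange that every choice that becomes available is used at some later stage.

Every $D_m$ is smooth and has compact support. Choose $\rho_m>0$ inductively, so small that $\rho_mD_m$ has $C^m$ norm and integral at most $2^{-m}$. We also require that, for every observer module $m'<m$, with player $i$, block $B$ and tolerance $\tau$,
$$\rho_m\int D_m(t_i,t_{-i})\rmd t_{-i}\le2^{-m-1}\tau\rho_{m'}/|C|\quad\text{for all }t_i\in B.$$
Finally choose a smooth function $g>0$ on $\bR$ with $\int g\le1$ that is constant on each block. On the blocks created by module $m$, with tolerance $\tau$, we require $g\le\tau\rho_m/(2|C|)$. A locally finite sum of small multiples of bump functions will do. Define
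$$q^*(t)=\prod_{i\in I}g(t_i)+\sum_{m\ge1}\rho_mD_m(t),$$
and let $\lambda^*$ be the probability measure with Lebesgue density proportional to $q^*$.

The function $q^*$ is smooth, strictly positive and integrable. It is a countable sum of products of smooth nonnegative functions of the individual types. So $\lambda^*$ has the regularity stated in Theorem~\ref{thm-universal}.

Let $t_i$ lie in a block of player $i$ created by module $m$, with tolerance $\tau$. Earlier modules vanish at such a type, and our choices give
\begin{equation}\label{eq-section}
\frac{|C|}{\rho_m}\,q^*(t_i,\cdot)=|C|\,D_m(t_i,\cdot)+\xi,\qquad\xi\ge0,\qquad\int\xi\le\tau.
\end{equation}
If the block is hidden, then later modules vanish there too. In that case $\xi$ comes from $g$ alone, and is the same for all $t_i$ in the block.

\subsubsection{Equilibria under the prior}

Fix an equilibrium $f$ of $\Gamma(\lambda^*)$. For a nonnegative integrable function $\psi$ on $\bR^N$, define a measure on $\prod_{j\in N}X_j$ by
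$$[\psi]=\int\psi(t_N)\bigotimes_{j\in N}f_j(t_j)\rmd t_N.$$
The equilibrium condition says that $f_i(t_i)$ is supported in $\BR_i([q^*(t_i,\cdot)])$ for Lebesgue almost all $t_i$.

Consider the closure in $\cM(X_i)$ of the set of means of $f_i$ over the cells of player $i$'s visible blocks. If player $i$ randomizes, let $R_i$ be this closure. Otherwise let $R_i$ be the set of point masses in it. We call the elements of $R_i$ \textbf{revealed}. If $f_i=\delta_x$ on a subset of positive measure of a visible block of $i$, then $x$ is revealed, by martingale convergence. In particular, each $R_i$ is nonempty.

Let $\mathcal B_N$ be the convex hull of the measures $\bigotimes_{j\in N}\sigma_j$ with $\sigma_j\in R_j$. The measure $[\varphi_{E,\tau}]$ is within $\tau$ of the mean of $f_j$ on $E$. Hence every element of $\mathcal B_N$ can be approximated arbitrarily well by measures $[\psi]$ with $\psi$ a probe for $N$.

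\begin{lem}\label{lem-reveal}
For each $i$ and each $\beta\in\mathcal B_{I\setminus\{i\}}$, some element of $R_i$ is supported in $\BR_i(\beta)$.
\end{lem}

\begin{proof}
All measures close enough to $\beta$ have their best replies in $\BR_i(\beta)$. Choose an observer module for player $i$ with $[\psi]$ close to $\beta$ and with small tolerance. By \eqref{eq-section}, almost every type in its block plays within $\BR_i(\beta)$. If $i$ randomizes, take the mean of $f_i$ on this block. Otherwise take an action played on a subset of the block of positive measure.
\end{proof}

\begin{lem}\label{lem-force}
Let $Y$ be a minimal curb set all of whose actions are revealed. Then every player who has a switch on a negative loop of $Y$ randomizes.
\end{lem}

\begin{proof}
Write the loop as $e_k=(p_{k-1},p_k,z_k)$, where $p_k=(x_k,x_k')$ is a switch of player $i_k$. By Lemma~\ref{lem-ties}, there is $\beta_k^0\in\cM(Y_{-i_k})$ whose best replies are exactly $x_k$ and $x_k'$. Choose $c>0$ such that, for each $k$, all measures within $c$ of $\beta^0_k$ have their best replies in $\{x_k,x'_k\}$.

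Take weights $v_k$ from Lemma~\ref{lem-weights}(2), and put
$$\sigma_k=\tfrac12(\delta_{x_k}+\delta_{x_k'}),\qquad\theta_k=v_k\,\sigma_{k-1}\otimes\delta_{z_k}+v_{k+1}\,\sigma_{k+1}\otimes\delta_{z_{k+1}}.$$
Recall that $\Delta_{p_k}u_{i_k}$ vanishes at $\beta^0_k$ and takes both signs on $\cM(Y_{-i_k})$. After multiplying all the weights by one small positive rational, we may assume that $v_k\le c/64$ and that there are $\beta_k\in\cM(Y_{-i_k})$ with
\begin{equation}\label{eq-anchor}
\|\beta_k-\beta_k^0\|<c/4,\qquad\Delta_{p_k}u_{i_k}(\beta_k+\theta_k)=0.
\end{equation}
The weights are now fixed. Below, $O(\cdot)$ denotes a bound whose constant depends only on the game, the loop and these weights.

Let $\tau<\min\{c/8,1\}$ be a small positive rational. Since all actions in $Y$ are revealed, there are probes with
$$\|[\psi_k]-\beta_k\|\le\tau,\qquad\|[\chi_k]-\delta_{z_k}\|\le\tau.$$
Consider the loop module with these data, and identify each of its blocks $B^k$ with $\Omega$. By \eqref{eq-section}, the belief of type $\omega\in B^k$ is proportional to
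\begin{align*}
\mu_k(\omega)=[\psi_k]+[\xi_k]+\sum_{r\ge0}\epsilon_r\Big(&v_k\,[\varphi_{B^{k-1}_{\omega|r},\tau_r}]\otimes[\chi_k]\\
&+v_{k+1}\,[\varphi_{B^{k+1}_{\omega|r},\tau_r}]\otimes[\chi_{k+1}]\Big),
\end{align*}
where $[\xi_k]$ has mass at most $\tau$ and does not depend on $\omega$. The series has mass at most $8(v_k+v_{k+1})\le c/4$. So $\mu_k(\omega)$ is within $c$ of $\beta_k^0$, and almost every type in $B^k$ uses only $x_k$ and $x_k'$.

Let $h_k(\omega)$ be the probability that this type assigns to $x'_k$ minus the probability that it assigns to $x_k$. Put $F_k(\omega)=\Delta_{p_k}u_{i_k}(\mu_k(\omega))$. The equilibrium condition gives condition (1) of Lemma~\ref{lem-tree}. For a word $\nu$ of length $r$,
$$[\varphi_{B^k_\nu,\tau_r}]=\sigma_k+\tfrac12\bar h_k(\nu)(\delta_{x'_k}-\delta_{x_k})+O(\tau_r).$$
Substituting this into $\mu_k$, we obtain
\begin{equation}\label{eq-F}
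F_k(\omega)=c_k+\sum_{r\ge0}\epsilon_r\Big(\big(\tilde\Lambda\bar h(\omega|r)\big)_k+\zeta_k(\omega|r)\Big),\qquad\zeta_k(\nu)=O(\tau_{|\nu|}).
\end{equation}
Here $2\tilde\Lambda$ is the map \eqref{eq-Lambda}, with $a(e_k)$ and $b(e_k)$ evaluated at $[\chi_k]$ instead of $z_k$. This changes its coefficients by $O(\tau)$. The constant $c_k$ collects the contributions of $[\psi_k]$, $[\xi_k]$ and $\sigma_{k\pm1}$. Since $\sum_r\epsilon_r=1+O(\tau)$, equation \eqref{eq-anchor} gives $c_k=O(\tau)$.

For $|\nu|=r\ge1$, let $\gamma_k(\nu)$ be $c_k$ plus the terms of \eqref{eq-F} with index less than $r$. On $\Omega_\nu$ this quantity depends only on the first $r-1$ digits of $\nu$. Put $\gamma(\emptyset)=0$. By \eqref{eq-tail} and \eqref{eq-F}, for every word $\nu$ of length $r\ge0$,
$$F=\gamma(\nu)+\epsilon_r\big(\tilde\Lambda\bar h(\nu)+O(\tau2^{-r})\big)\quad\text{on }\Omega_\nu.$$

By Lemma~\ref{lem-weights}(2), dividing each row by the modulus of its coefficient $\alpha_k$ puts $\tilde\Lambda$ in the form required by Lemma~\ref{lem-tree}. The resulting $\kappa$ can be chosen independently of $\tau$, for small $\tau$. The errors $\eta_r=O(\tau2^{-r})$ have sum at most $\kappa^2/4$ once $\tau$ is small enough. Lemma~\ref{lem-tree} then gives $|h_k|\le1/4$ almost everywhere on $B^k$. This block has positive probability, so player $i_k$ randomizes.
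\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-universal}]
Suppose that $\Gamma$ has no pure Nash equilibrium, and that no player other than $j$ randomizes in the equilibrium $f$. Let $\hat Y_i$ be the set of revealed pure actions of player $i$. It is nonempty for $i\ne j$. A profile in $\hat Y_{-j}$ has a unique best reply, so $\hat Y_j$ is nonempty by Lemma~\ref{lem-reveal}.

By the same lemma, $\hat Y_i$ contains every action that is the unique best reply to a belief on $\hat Y_{-i}$. Hence $\hat Y$ is curb. Let $Y\subseteq\hat Y$ be a minimal curb set. It is not a singleton, since there is no pure Nash equilibrium. By Lemma~\ref{lem-loop}, it has a negative loop. This loop involves at least two players, and both randomize by Lemma~\ref{lem-force}. This is a contradiction.
\end{proof}

\subsection{Proofs in Section~\ref{sec-bayes}}

The \textbf{agent form} of a base game is the finite game whose players are the agents $\iota=(i,s_i)$. Agent $\iota$ has action set $X_i$ and payoff
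$$U_\iota(y)=\sum_{s_{-i}}\pi(s)\,u_i\big((y_{(j,s_j)})_{j\in I},s\big).$$
This payoff does not depend on the actions of the other agents of player $i$. The Nash equilibria of the agent form are the equilibria of the base game.

\begin{lem}\label{lem-generic}
For all $u$ outside a Lebesgue null set, the agent form has the following properties.
\begin{enumerate}
\item It is nondegenerate.
\item For each agent $\iota$, let $Z_\iota$ be a nonempty set of mixed actions with pairwise disjoint supports. Suppose that at least two players have an agent with $|Z_\iota|\ge2$. Suppose also that, for each $\iota$ and $\sigma\in Z_\iota$, all actions in $\supp\sigma$ give $\iota$ the same payoff against each profile in $Z_{-\iota}$. Then all elements of all the sets $Z_\iota$ are pure.
\item If $p$ and $p'$ are pairs of distinct actions of agents $\iota$ and $\iota'$ of different players, then $\Delta_p\Delta_{p'}U_\iota(z)\ne0$ for every pure profile $z$ of the remaining agents. Moreover, a closed walk of length three through agents of three different players never has gain one.
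\end{enumerate}
\end{lem}

\begin{proof}
A belief $\beta$ of agent $\iota=(i,s_i)$ induces a vector $\hat\beta$ indexed by $X_{-i}\times S_{-i}$, namely
$$\hat\beta(x_{-i},s_{-i})=\pi(s)\,\beta\{y\colon y_{(j,s_j)}=x_j\text{ for all }j\ne i\}.$$
The payoff $U_\iota(x_i,\beta)$ is the inner product of $\hat\beta$ with $u_i(x_i,\cdot,s_i,\cdot)$. The entries of $\hat\beta$ have a positive sum that does not depend on $\beta$. So any two distinct vectors of this form are linearly independent.

We use the following dimension count. Consider a semialgebraic family of linear subspaces of the payoff space, indexed by a set of dimension at most $d$. If each subspace has codimension greater than $d$, then their union has less than full dimension and is null.

(1) Beliefs with a given support of size $k$ form a set of dimension $k-1$. For each such belief, indifference among $k+1$ given actions imposes $k$ independent linear conditions on $u$. There are finitely many choices of the support and of the actions.

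(2) There are finitely many patterns of supports; fix one. The systems $Z$ with this pattern form a set of dimension
$$d=\sum_\iota\sum_{\sigma\in Z_\iota}(|\supp\sigma|-1).$$
For each agent $\iota$, some agent of another player has two mixed actions in $Z$. Since $\pi$ has full support, two profiles in $Z_{-\iota}$ induce distinct vectors $\hat\beta$. Each $\sigma\in Z_\iota$ therefore imposes at least $2(|\supp\sigma|-1)$ independent linear conditions on $u$. Different agents and different $\sigma$ involve disjoint sets of payoff entries. So there are at least $2d$ independent conditions, and $2d>d$ unless all elements are pure.

(3) Each cross difference is a nonzero linear form in $u$, so it vanishes only on a null set. Consider a closed walk through agents $\iota$, $\iota'$ and $\iota''$ of three different players. The numerator and the denominator of its gain are, in absolute value, products of three such forms, one for each agent. Forms of different agents involve disjoint sets of payoff entries. The two forms of $\iota$ are not proportional. Indeed, one of them involves two actions of the player of $\iota'$ at some type profile, while the other involves at most one such action at each type profile. Hence the gain equals one only on the zero set of a nonzero polynomial.
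\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
Assume (2), and let $\mu$ be such an equilibrium of the base game. By the definition of a diffuse extension, the strategies $t_i\mapsto\mu_i(s_i(t_i))$ form an equilibrium of any extension.

We use the theorem of \citet{DE1976}, in the form given in \citet[Theorem~1]{HS2013}. It states that, if there is no $\cG$-atom, a bounded, measurable and closed valued correspondence into a Euclidean space has the same set of $\cG$-conditional expectations of selections as its convex hull. For each $j\in J$, it gives a pure strategy $f_j$ with
$$f_j(t_j)\in\supp\mu_j(s_j(t_j)),\qquad E(f_j\mid\cG_j)=E(\mu_j\circ s_j\mid\cG_j).$$
For $i\ne j$, the functions $w_i(x,\cdot,t_{-j})$ are $\cG_j$-measurable. By Fubini's theorem, replacing $\mu_j\circ s_j$ with $f_j$ does not change the interim payoff of any action of almost any type of another player. Making these replacements one player at a time yields a pure strategy equilibrium. This proves (1).

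\medskip
Conversely, assume (1), and let $u$ have the properties in Lemma~\ref{lem-generic}. Let $\lambda^*$ be the prior of Theorem~\ref{thm-universal} with one coordinate for each agent. Draw $s$ from $\pi$ and, independently, $(t^*_\iota)_\iota$ from $\lambda^*$. Player $i$ observes $s_i$ and $t^*_{(i,s_i)}$. Each player in $J$ also observes an independent uniform variable of his own.

This is a diffuse extension, and it depends only on $S$, $\pi$ and $J$. Neither the density nor the payoffs depend on the uniform variables. Any event of positive probability can be split in half, conditionally on the rest of the player's type, by using his uniform variable. So the players in $J$ have coarser inter-player information.

By (1), the extension has a pure strategy equilibrium. Average it over the uniform variables. The result is an equilibrium $f$ of the agent form under $\lambda^*$, because the expected payoff of a player is the sum of those of his agents. In $f$, no agent of a player outside $J$ randomizes. Let $R_\iota$ be the revealed sets of $f$. They consist of pure actions for the agents of players outside $J$.

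\medskip
\emph{Step 1: a minimal system of revealed actions.}
Call a product $Z$ of nonempty finite sets $Z_\iota\subseteq R_\iota$ \emph{closed} if, for each $\iota$ and each $\beta\in\cM(Z_{-\iota})$, some element of $Z_\iota$ is a best reply to $\beta$. A closed system exists by Lemma~\ref{lem-reveal}: choose one revealed element for each of the finitely many sets $\BR_\iota(\beta)$ that occur there. Let $Z$ be a minimal closed system.

By minimality, each $\sigma\in Z_\iota$ is the only element of $Z_\iota$ that is a best reply to some $\beta\in\cM(Z_{-\iota})$. The other elements remain suboptimal near $\beta$, so $\sigma$ is a best reply on a relatively open subset of $\cM(Z_{-\iota})$. Consequently all actions in $\supp\sigma$ have the same payoff against each profile in $Z_{-\iota}$. Distinct elements of $Z_\iota$ have disjoint supports, since otherwise they would be best replies to the same beliefs.

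If $Z$ is a singleton, it is a Nash equilibrium of the agent form that proves (2). Otherwise $|Z_\iota|\ge2$ for some $\iota$. The best replies of $\iota$ then vary over $\cM(Z_{-\iota})$, so some agent of another player also has at least two elements. By Lemma~\ref{lem-generic}(2), all elements of $Z$ are pure. Being closed, $Z$ contains all unique best replies and is curb. It is a minimal curb set, since a curb subset of $Z$ is a closed system.

\medskip
\emph{Step 2: the players outside $J$ have no choice in $Z$.}
Suppose that $|Z_\iota|\ge2$ for an agent $\iota$ of a player $i\notin J$. By Lemma~\ref{lem-generic}(3), any two switches that belong to different players are joined by arcs in both directions. So the graph of switches is strongly connected. By Lemma~\ref{lem-loop}, it has a negative loop.

If only two players have agents with switches, this loop passes through agents of both, and hence through an agent of $i$. If at least three players do, Lemma~\ref{lem-generic}(3) gives a closed walk of length three with gain different from one. Either this walk or its reversal has gain greater than one. By Lemma~\ref{lem-weights}(1), there is then a negative loop through all the switches.

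In both cases Lemma~\ref{lem-force} shows that an agent of $i$ randomizes in $f$, which is a contradiction. Thus $Z_\iota$ is a single pure action for every agent of a player outside $J$. Any Nash equilibrium of the agent form restricted to the curb set $Z$ now proves (2).

\medskip
When $J=\emptyset$, no agent randomizes in $f$. In that case (2) follows directly from Theorem~\ref{thm-universal} whenever the agent form is nondegenerate.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem[Aumann(1974)]{Aumann1974} R.~J. Aumann, Subjectivity and correlation in randomized strategies, \emph{Journal of Mathematical Economics} 1 (1974), 67--96.

\bibitem[Aumann et~al.(1983)]{AKRRW1983} R.~J. Aumann, Y. Katznelson, R. Radner, R.~W. Rosenthal and B. Weiss, Approximate purification of mixed strategies, \emph{Mathematics of Operations Research} 8 (1983), 327--341.

\bibitem[Barelli and Duggan(2015)]{BD2015} P. Barelli and J. Duggan, Purification of Bayes Nash equilibrium with correlated types and interdependent payoffs, \emph{Games and Economic Behavior} 94 (2015), 1--14.

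\bibitem[Basu and Weibull(1991)]{BW1991} K. Basu and J.~W. Weibull, Strategy subsets closed under rational behavior, \emph{Economics Letters} 36 (1991), 141--146.

\bibitem[Bj\"orner(1995)]{Bjorner1995} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem[Dynkin and Evstigneev(1976)]{DE1976} E.~B. Dynkin and I.~V. Evstigneev, Regular conditional expectations of correspondences, \emph{Theory of Probability and Its Applications} 21 (1976), 325--338.

\bibitem[Einy and Haimanko(2023)]{EH2023} E. Einy and O. Haimanko, Pure-strategy equilibrium in Bayesian potential games with absolutely continuous information, \emph{Games and Economic Behavior} 140 (2023).

\bibitem[Harary(1953)]{Harary1953} F. Harary, On the notion of balance of a signed graph, \emph{Michigan Mathematical Journal} 2 (1953), 143--146.

\bibitem[He and Sun(2013)]{HS2013} W. He and Y. Sun, Conditional expectations of correspondences, arXiv preprint, November 2013.

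\bibitem[He and Sun(2019)]{HS2019} W. He and Y. Sun, Pure-strategy equilibria in Bayesian games, \emph{Journal of Economic Theory} 180 (2019), 11--49.

\bibitem[He et~al.(2021)]{HSSZ2021} W. He, X. Sun, Y. Sun and Y. Zeng, Characterization of equilibrium existence and purification in general Bayesian games, arXiv preprint, 2021.

\bibitem[Hellman(2014)]{Hellman2014} Z. Hellman, A game with no Bayesian approximate equilibria, \emph{Journal of Economic Theory} 153 (2014), 138--151.

\bibitem[Khan et~al.(2006)]{KRS2006} M.~A. Khan, K.~P. Rath and Y. Sun, The Dvoretzky--Wald--Wolfowitz theorem and purification in atomless finite-action games, \emph{International Journal of Game Theory} 34 (2006), 91--104.

\bibitem[Milgrom and Weber(1985)]{MW1985} P.~R. Milgrom and R.~J. Weber, Distributional strategies for games with incomplete information, \emph{Mathematics of Operations Research} 10 (1985), 619--632.

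\bibitem[Monderer and Shapley(1996)]{MS1996} D. Monderer and L.~S. Shapley, Potential games, \emph{Games and Economic Behavior} 14 (1996), 124--143.

\bibitem[Morris and Ui(2004)]{MU2004} S. Morris and T. Ui, Best response equivalence, \emph{Games and Economic Behavior} 49 (2004), 260--287.

\bibitem[Neary(2026)]{Neary2026} P.~R. Neary, When are complements and substitutes dual?, arXiv:2610.39844, 2026.

\bibitem[Radner and Rosenthal(1982)]{RR1982} R. Radner and R.~W. Rosenthal, Private information and pure-strategy equilibria, \emph{Mathematics of Operations Research} 7 (1982), 401--409.

\bibitem[Richard(2010)]{Richard2010} A. Richard, Negative circuits and sustained oscillations in asynchronous automata networks, \emph{Advances in Applied Mathematics} 44 (2010), 378--392.

\bibitem[Rubinstein(1989)]{Rubinstein1989} A. Rubinstein, The electronic mail game: strategic behavior under ``almost common knowledge'', \emph{American Economic Review} 79 (1989), 385--391.

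\bibitem[Simon(2003)]{Simon2003} R.~S. Simon, Games of incomplete information, ergodic theory, and the measurability of equilibria, \emph{Israel Journal of Mathematics} 138 (2003), 73--92.

\bibitem[Vives(1990)]{Vives1990} X. Vives, Nash equilibrium with strategic complementarities, \emph{Journal of Mathematical Economics} 19 (1990), 305--321.

\bibitem[von Stengel(2002)]{vS2002} B. von Stengel, Computing equilibria for two-person games, in \emph{Handbook of Game Theory}, vol.~3, Elsevier, 2002, 1723--1759.

\bibitem[Voorneveld(2004)]{Voorneveld2004} M. Voorneveld, Preparation, \emph{Games and Economic Behavior} 48 (2004), 403--414.

\bibitem[Weinstein and Yildiz(2007)]{WY2007} J. Weinstein and M. Yildiz, A structure theorem for rationalizability with application to robust predictions of refinements, \emph{Econometrica} 75 (2007), 365--400.

\end{thebibliography}
}

\end{document}
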